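# An elementary proof of the Poisson-type deviation inequalities for curved Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Joulin's Poisson-type deviation inequality for continuous-time Markov chains with Wasserstein curvature bounded below. The proof checks that one explicit positive function is a supersolution of the backward equation, and concludes by induction on the number of jumps. It uses no martingale, stochastic calculus or approximation argument, and it covers unbounded transition rates and unbounded Lipschitz functions directly, with the original constants. A second supersolution gives the companion inequality for $\Gamma$-curvature.

## 1. Introduction

Given a probability measure on a metric space, a deviation inequality bounds the probability that a Lipschitz function exceeds its mean by an amount $y$. For the law of a jump process at a fixed time, one cannot expect a Gaussian bound in general. As the Poisson distribution shows, the natural order for large $y$ is $\exp(-cy\log y)$.

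Extending results of Ané and Ledoux [1] on random walks, Joulin [7, Theorem 3.1] proved a bound of this order for chains with bounded jumps, bounded angle bracket and Wasserstein curvature bounded below. His proof, which reappears in [8, Lemma 3.1], writes the martingale $P_{t-s}f(X_s)$ as a sum of compensated Poisson integrals and computes its angle bracket. It then invokes an exponential supermartingale from general semimartingale theory [9, Lemma 23.19], and finally passes from bounded to unbounded $f$ by approximation. Barbour, Brightwell and Luczak [2] obtained related Bernstein-type bounds, also by martingale methods, and Ollivier [11] treated discrete time by iterating a one-step Laplace estimate.

Closest to the present note are the arguments that differentiate along the semigroup. Following Schmuckenschläger [14], Jost, Münch and Rose [6] differentiate the stationary mean of $e^{\lambda P_sf}$ on a finite reversible chain. Salez [13, Lemma 9] bounds the variance at time $t$ by interpolation, again on a finite space. Redig and Völlering [12] differentiate the Laplace transform of a martingale, under regularity and domain assumptions. To run such an argument in Joulin's setting, one has to justify differentiating an expectation when neither the rates nor the function are bounded.

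The aim of this note is to prove the full theorem without ever differentiating the Laplace transform. We show instead that, for an explicit function $A$,

$$u_s=\exp\{\lambda P_sf+A(s)\}\qquad\text{satisfies}\qquad \partial_su_s\ge\mathcal Lu_s .$$

This is checked one state at a time, where the total jump rate is finite. Since $u$ is positive, it then dominates $P_se^{\lambda f}$, with no growth or integrability condition to verify. Both ingredients are classical. The comparison is Feller's minimality principle [4] (see also [10, Section 2.8]), whose short proof we include. The computation of $\mathcal Le^{g}$ is the one behind the exponential martingale (see, for instance, [3]). Our contribution is to combine them so that the rest of the machinery becomes unnecessary.

Section 2 contains the definitions and the only lemma. Section 3 proves the Wasserstein bound, and then the $\Gamma$-curvature bound [7, Theorem 3.4]. Section 4 gives two examples.

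## 2. Notation and preliminaries

Let $(E,d)$ be a countable metric space, and write $\|f\|_{\rm Lip}$ for the Lipschitz seminorm of $f:E\to\mathbb R$. As in [7], $(X_t)_{t\ge0}$ is a regular, non-explosive Markov chain on $E$. Thus we are given rates $Q(x,z)\ge 0$, with the convention $Q(x,x)=0$, such that $q(x):=\sum_zQ(x,z)<\infty$. The chain stays at $x$ for an exponential time of parameter $q(x)$, moves to $z$ with probability $Q(x,z)/q(x)$, and starts afresh. The number $N_t$ of jumps in $[0,t]$ is almost surely finite. We do not assume that $q$ is bounded. Set

$$P_tf(x)=\mathbb E_x[f(X_t)],\qquad \mathcal Lf(x)=\sum_z Q(x,z)\big(f(z)-f(x)\big).$$

The jumps are *bounded by $b$* if $d(x,z)\le b$ whenever $Q(x,z)>0$. The angle bracket is *bounded by $V^2$* if $\sum_zQ(x,z)d(x,z)^2\le V^2$ for every $x$.

**Definition 2.1.** *The Wasserstein curvature is bounded below by $K\in\mathbb R$ if, for every Lipschitz function $f$ and every $s>0$, the function $P_s|f|$ is finite and*

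$$\|P_sf\|_{\rm Lip}\le e^{-Ks}\|f\|_{\rm Lip}.\tag{2.1}$$

For bounded $f$ and $g$, put

$$\Gamma(f,g)(x)=\tfrac12\sum_zQ(x,z)\big(f(z)-f(x)\big)\big(g(z)-g(x)\big),$$

so that $\mathcal L(fg)=f\mathcal Lg+g\mathcal Lf+2\Gamma(f,g)$. We write $\Gamma f=\Gamma(f,f)$, which makes sense in $[0,\infty]$ for any $f$.

**Definition 2.2.** *The $\Gamma$-curvature is bounded below by $\rho\in\mathbb R$ if, for every bounded function $f$ and every $s>0$,*

$$(\Gamma P_sf)^{1/2}\le e^{-\rho s}P_s\big((\Gamma f)^{1/2}\big).\tag{2.2}$$

Fix $t>0$. We call $(u_s)_{0\le s\le t}$ a *supersolution* if, for each $x$, the map $s\mapsto u_s(x)$ is absolutely continuous and $\partial_su_s(x)\ge\mathcal Lu_s(x)$ for almost every $s$. We call it a *solution* if equality holds.

**Lemma 2.3** (Kolmogorov, Feller).

(i) *If $P_s|g|$ is finite for all $s\le t$, then $(P_sg)_{0\le s\le t}$ is a solution.*

(ii) *Every non-negative supersolution satisfies $P_tu_0\le u_t$.*

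**Proof.** For $g\ge0$, let $g^n_s(x)=\mathbb E_x[g(X_s);\,N_s<n]$. Then $g^0_s=0$, and $g_s^n\uparrow P_sg$ by non-explosion. Conditioning on the time $s-r$ and the destination $z$ of the first jump gives

$$e^{q(x)s}g^{n+1}_s(x)=g(x)+\int_0^se^{q(x)r}\sum_zQ(x,z)\,g_r^n(z)\,dr.\tag{2.3}$$

(i) By monotone convergence, (2.3) holds with $g^{n+1}_s$ and $g_r^n$ replaced by $P_sg$ and $P_rg$. Apply this to the positive and negative parts of $g$, for which both sides are finite. Then subtract and differentiate in $s$.

(ii) Multiplying $\partial_su_s(x)\ge\mathcal Lu_s(x)$ by $e^{q(x)s}$ and integrating yields

$$e^{q(x)s}u_s(x)\ge u_0(x)+\int_0^se^{q(x)r}\sum_zQ(x,z)\,u_r(z)\,dr.$$

Compare this with (2.3) for $g=u_0$. Starting from $g^0_s=0\le u_s$, induction on $n$ gives $g^n_s\le u_s$ for all $s\le t$. Let $n\to\infty$. $\square$

## 3. Deviation bounds under a curvature condition

We use the notation

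$$C_{t,K}=\max_{0\le s\le t}e^{-Ks},\qquad M_{t,K}=\int_0^te^{-2Ks}\,ds,$$

$$\phi(a)=e^a-1-a,\qquad h(r)=(1+r)\log(1+r)-r.$$

The main result is [7, Theorem 3.1], together with the sharper form in terms of $h$ that is mentioned in that paper.

**Theorem 3.1** (Joulin). *Suppose that the jumps are bounded by $b>0$, the angle bracket is bounded by $V^2>0$, and the Wasserstein curvature is bounded below by $K\in\mathbb R$. Let $f$ be a non-constant Lipschitz function, let $t>0$, and put*

$$\beta=b\,C_{t,K}\|f\|_{\rm Lip},\qquad v=M_{t,K}V^2\|f\|_{\rm Lip}^2 .$$

*Then, for all $x\in E$ and $y>0$,*

$$\mathbb P_x\big(f(X_t)-\mathbb E_x[f(X_t)]\ge y\big)\le\exp\Big(-\frac v{\beta^2}\,h\Big(\frac{\beta y}v\Big)\Big)\le\exp\Big(-\frac y{2\beta}\log\Big(1+\frac{\beta y}v\Big)\Big).\tag{3.1}$$

**Proof.** Fix $\lambda>0$. For $0\le s\le t$, define

$$a(s)=\frac{\phi(\lambda\beta)}{\beta^2}\,e^{-2Ks}V^2\|f\|^2_{\rm Lip},\qquad u_s=\exp\Big(\lambda P_sf+\int_0^sa(r)\,dr\Big).$$

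We claim that $u$ is a supersolution. Fix $x$, and write $\delta_z=P_sf(z)-P_sf(x)$. By (2.1), whenever $Q(x,z)>0$,

$$|\delta_z|\le e^{-Ks}\|f\|_{\rm Lip}\,d(x,z)\le\beta .$$

In particular, the sums below converge absolutely. Comparing power series term by term also gives $\phi(\lambda\delta_z)\le\phi(\lambda\beta)\,\delta_z^2/\beta^2$. By Lemma 2.3(i), the map $s\mapsto u_s(x)$ is absolutely continuous, and $\partial_sP_sf(x)=\sum_zQ(x,z)\delta_z$ for almost every $s$. Hence

$$\frac{\mathcal Lu_s(x)-\partial_su_s(x)}{u_s(x)}=\sum_zQ(x,z)\big(e^{\lambda\delta_z}-1-\lambda\delta_z\big)-a(s)\le\frac{\phi(\lambda\beta)}{\beta^2}\sum_zQ(x,z)\,\delta_z^2-a(s)\le0,$$

where the last step uses the bound on the angle bracket. This proves the claim.

Lemma 2.3(ii) now gives $P_te^{\lambda f}\le u_t$, that is,

$$\mathbb E_x\big[e^{\lambda(f(X_t)-P_tf(x))}\big]\le\exp\Big(\frac v{\beta^2}\,\phi(\lambda\beta)\Big).\tag{3.2}$$

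Markov's inequality with $\lambda=\beta^{-1}\log(1+\beta y/v)$ yields the first bound in (3.1). The second follows from $h(r)\ge\frac r2\log(1+r)$, which is a rearrangement of the standard inequality $\log(1+r)\ge 2r/(2+r)$ for $r\ge0$. $\square$

**Remark 3.2.** The finiteness of the exponential moment in (3.2) comes out of the comparison and is never needed beforehand. This is why $f$ does not have to be truncated. Likewise, the only series manipulated are sums over the jumps out of a single state, so no uniform bound on $q$ is required.

The same lemma gives the second main result of [7], which is Theorem 3.4 there. We keep Joulin's strategy, adapted from Houdré [5], of bounding the covariance of $f$ and $e^{\lambda f}$ and integrating in $\lambda$. A supersolution replaces his stochastic integral representation of the covariance.

**Theorem 3.3** (Joulin). *Suppose that the $\Gamma$-curvature is bounded below by $\rho\in\mathbb R$. Fix $x\in E$ and $t>0$. Let $f$ be a non-constant Lipschitz function with $\gamma:=\|\Gamma f\|_\infty^{1/2}<\infty$ and $\mathbb E_x|f(X_t)|<\infty$. Define the non-decreasing functions*

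$$c(\lambda)=\sup_{w\in E}\Bigg(\frac12\sum_{z\ne w}Q(w,z)\big(f(z)-f(w)\big)^2\bigg(\frac{e^{\lambda\|f\|_{\rm Lip}d(w,z)}-1}{\|f\|_{\rm Lip}\,d(w,z)}\bigg)^2\Bigg)^{1/2}$$

*and $\psi(\lambda)=2\gamma M_{t,\rho}\,c(\lambda)$. Then, for every $y>0$ and every $\lambda>0$ with $\psi(\lambda)<\infty$,*

$$\mathbb P_x\big(f(X_t)-\mathbb E_x[f(X_t)]\ge y\big)\le\exp\int_0^\lambda\big(\psi(\tau)-y\big)\,d\tau.\tag{3.3}$$

In [7], the integrability of $f(X_t)$ is contained in the assumption that $f$ belongs to an algebra preserved by $P_t$. The statement there is obtained by taking the infimum over $\lambda$ in (3.3).

**Proof.** Let $F=n+\max(-n,\min(f,n))$. This function is bounded and non-negative, and $|F(z)-F(w)|\le|f(z)-f(w)|$ for all $w,z$. Thus $(\Gamma F)^{1/2}\le\gamma$. Let $0<\tau\le\lambda$ and $g=e^{\tau F}$. We have

$$|g(z)-g(w)|\le g(w)\big(e^{\tau|f(z)-f(w)|}-1\big).$$

Since $a\mapsto(e^{\tau a}-1)/a$ is increasing, it follows that $(\Gamma g)^{1/2}\le c(\tau)g$. The Cauchy–Schwarz inequality and (2.2) therefore give

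$$\Gamma(P_sF,P_sg)\le\gamma\,c(\tau)\,e^{-2\rho s}P_sg .$$

Consequently, the non-negative function $u_s=\big(P_sF+2\gamma c(\tau)M_{s,\rho}\big)P_sg$ is a supersolution. Indeed, by Lemma 2.3(i) and the product formula for $\mathcal L$,

$$\partial_su_s-\mathcal Lu_s=2\gamma c(\tau)e^{-2\rho s}P_sg-2\Gamma(P_sF,P_sg)\ge0 .$$

Lemma 2.3(ii) gives $P_t(Fg)\le(P_tF+\psi(\tau))P_tg$, which says that

$$\partial_\tau\log P_te^{\tau F}\le P_tF+\psi(\tau).$$

Integrating over $\tau\in(0,\lambda)$, we obtain

$$\mathbb E_x\big[e^{\lambda(F(X_t)-P_tF(x))}\big]\le\exp\int_0^\lambda\psi(\tau)\,d\tau .$$

As $n\to\infty$, the function $F-P_tF(x)$ tends pointwise to $f-P_tf(x)$, by dominated convergence. Fatou's lemma and Markov's inequality give (3.3). $\square$

## 4. Two examples

The first example shows that the supersolution used for Theorem 3.1 can be exact.

**Example 4.1.** On $\mathbb N$ with its usual metric, take the pure birth process with $Q(x,x+1)=\theta$, and let $f(x)=x$. Then $b=1$, $V^2=\theta$, $K=0$ and $P_sf=f+\theta s$. Every increment $\delta_z$ along a jump equals $\beta=1$, so $u$ is a solution. The right-hand side of (3.2) is $\exp(\theta t\,\phi(\lambda))$, the Laplace transform of the centred Poisson distribution with parameter $\theta t$.

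The second shows that the hypotheses of Theorem 3.1 do allow unbounded rates, so that the semigroup cannot simply be treated as the exponential of a bounded operator.

**Example 4.2.** Let $E=\{1,2,\dots\}\times\{0,1\}$. Define the distance between $(k,i)$ and $(l,j)$ to be $|k-l|$ if $k\ne l$, and $|i-j|/k$ if $k=l$. From $(k,i)$, the chain jumps to $(k+1,i)$ at rate $1$ and to $(k,1-i)$ at rate $k^2$. The first coordinate is a Poisson process, so the chain is non-explosive and has finite first moments. We may take $b=1$ and $V^2=2$.

Couple two copies so that their first coordinates increase simultaneously, and so that their second coordinates flip simultaneously whenever the first ones agree. The distance between the copies never increases, which gives (2.1) with $K=0$. Theorem 3.1 therefore applies, although $q(k,i)=1+k^2$ is unbounded.
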